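\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\tM}{\tilde{\mathfrak{M}}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\What}{\widehat{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
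\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}

\title{Tilting bundles on Coulomb branches without quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster proved that a Coulomb branch with a BFN resolution has an explicit noncommutative crepant resolution, derived equivalent to every BFN resolution. His argument passes through quantization in positive characteristic. We give a direct proof which stays over the ground field. A length filtration reduces local freeness and cohomology vanishing to one calculation with the face ring of a fan, and generation follows from a factorization of minimal paths in a hyperplane arrangement.
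\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex reductive group $G$ and a faithful representation $V$. Braverman, Finkelberg and Nakajima associate to this pair an affine variety $\fM$, the {\bf Coulomb branch}, together with a partial resolution $\tM\to\fM$ for each cocharacter $\chi$ of the flavor torus \cite{BFN,BFNline}. When $\tM$ is smooth, it is called a {\bf BFN resolution}. Examples include resolved Slodowy slices of type A, smooth hypertoric varieties, and Hilbert schemes of points on resolved Kleinian singularities of type A.

A vector bundle $\cQ$ on $\tM$ is a {\bf tilting generator} if $\Ext^{>0}(\cQ,\cQ)=0$ and $\RHom(\cQ,-)$ kills no nonzero object of $D(\QCoh\tM)$. Starting from a generic real flavor $\psi$, Webster \cite{Web} built an algebra $A$ out of the chambers of a periodic hyperplane arrangement, and a sheaf $\cQ$ on each $\tM$. We construct both in Definition \ref{def:A}, and give generators and relations for $A$ in Proposition \ref{prop:pres}. The purpose of this paper is to give a short proof of his main result.

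\begin{itheorem}[{\cite[Th.~A]{Web}}]\label{th:A}
Work over a field $\K$ whose characteristic is zero or sufficiently large, and let $\psi$ be generic. If $\fM$ has a BFN resolution, then $A$ is a noncommutative crepant resolution of $\fM$. On every BFN resolution $\tM$, the sheaf $\cQ$ is a tilting generator which has $\cO_{\tM}$ as a summand and satisfies $\End(\cQ)=A$. Consequently,
\[D^b(\Coh\tM)\cong D^b(A\operatorname{-mod}).\]
\end{itheorem}

Most of the argument makes no use of smoothness, and establishes the following along the way.

\begin{itheorem}\label{th:B}
For every $\chi$, the sheaves $\cQ$ and $\sEnd(\cQ)$ on $\tM$ are maximal Cohen--Macaulay, and $R\Gamma(\tM,\sEnd(\cQ))=A$.
\end{itheorem}

The proof in \cite{Web}, which is the only one we know of for general $(G,V)$, follows the method of Bezrukavnikov and Kaledin. It quantizes $\tM$ in characteristic $p$, obtains an Azumaya algebra from \cite{Lon,BK}, and splits that algebra on a formal neighborhood by analyzing weight modules. Vanishing then comes from a Frobenius splitting, and generation from Kaledin's derived localization theorem \cite{Kal}. Finally the result is lifted to characteristic $0$. We use none of these steps, and no result of \cite{Web}. Our inputs are the abelianization of $\fM$ and its basic geometry from \cite{BFN}, the standard basis of the nil-Hecke ring, Hochster's theorem on semigroup rings, and general tilting theory.

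\subsection{Summary of approach}

The algebra $A$ has a basis indexed by minimal paths in the arrangement. We use this basis in three ways.

\begin{enumerate}
\item Measure paths in the norm $\|v\|=\sum|\beta(v)|$, where $\beta$ runs over the roots of $G$ and the weights of $V$. To leading order, two paths compose by concatenation if their directions lie in a common cone on which this norm is linear, and compose to zero otherwise. All our modules therefore degenerate to sums of summands of a polynomial extension of the face ring of a fan. The support of this fan is a half-space, and its convexity gives both the Cohen--Macaulay property and the vanishing of cohomology.
\item A long path in a general direction can be routed through any given orbit of objects without becoming longer. This identifies the sheaf of algebras defined by $A$ with $\sEnd(\cQ)$ away from codimension $2$, and hence everywhere.
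\item A path starting near a point $x$ can first turn around $x$ and then leave in a straight line. This resolves the sheaf of a chamber by the sheaves of neighboring chambers which reach further in the direction $\chi$, and generation follows by induction.
\end{enumerate}

Several ingredients have a history. The category of chambers, its path basis and its relations are due to Webster \cite{WebKD}. We define this category by divisibility conditions, an idea of Ginzburg, Kapranov and Vasserot \cite{GKV}; related descriptions of Coulomb branches are in \cite{Tel,Kly}. Our filtration is a variant of the filtration by coweights in \cite[\S 6]{BFN}, and the fan appears in work of Hanany and Sperling on the monopole formula \cite{HS}. Face rings of fans and their Cohen--Macaulay property go back to Stanley \cite{Sta}. The induction in (3) is in the spirit of the window arguments of \cite{SVdB,HLS}, with the projection of a chamber to a face, in the sense of Tits, taking the place of an explicit Koszul complex. For abelian $G$, tilting bundles were constructed in \cite{MW} and, by characteristic $0$ methods, in \cite{SVdBhyp}. The Procesi sheaves of \cite{BAL} are a precedent for Theorem \ref{th:B} on singular varieties.

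\section{Coulomb branches}

\subsection{Background}

Let $T_Q$ be a maximal torus of the normalizer of $G$ in $GL(V)$, and put $Q=G\cdot T_Q$. The {\bf flavor torus} is $T_F=Q/G$. Let $T=T_Q\cap G$, let $r=\dim T$, and let $W$ be the Weyl group. Put $L=X_*(T_Q)$ and $E=L\otimes\R$, and write $v\mapsto\bar v$ for the projection $E\to\ft_{F,\R}$. The weights $\varphi_1,\dots,\varphi_d$ of $T_Q$ on $V$ span $E^*$. The letter $\alpha$ always denotes a root, of either sign.

We assume that $\operatorname{char}\K$ is zero, or is a prime dividing neither $|W|$ nor any nonzero weight of $T$ on $V$. Let $S_Q=\K[\ft_Q]$ and $S=\K[\ft]$, and let $S^\circ$ be obtained from $S_Q$ by inverting the roots. The group $Q$ contains the scalars, and the scalar cocharacter pairs to $1$ with every weight and to $0$ with every root. Therefore
\begin{equation}\label{eq:coprime}
\text{no $\varphi_i$ is a multiple of a root, either in $E^*$ or in $S_Q$.}
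\end{equation}

The {\bf matter hyperplanes} $\varphi_i=n$ and the {\bf root hyperplanes} $\alpha=n$, for $n\in\Z$, cut $E$ into bounded {\bf chambers}. The matter hyperplanes alone cut it into {\bf matter chambers}. A point is {\bf generic} if it lies on no hyperplane. For generic $\eta,\xi$, set
\[
\Phi(\eta,\xi)=\prod_{\varphi_i(\eta)>n>\varphi_i(\xi)}\varphi_i,\qquad
\Delta(\eta,\xi)=\prod_{\alpha(\eta)>n>\alpha(\xi)}\alpha,\qquad
c(\eta,\xi)=\frac{\Phi(\eta,\xi)}{\Delta(\eta,\xi)},
\]
the products being over pairs $(i,n)$ and $(\alpha,n)$. For $\lambda\in L$, the elements $\Phi_\lambda=\Phi(\eta,\eta+\lambda)$ and $c_\lambda=c(\eta,\eta+\lambda)$ are independent of $\eta$.

The group $\What_Q=L\rtimes W$ acts on $E$ and preserves the arrangement. An element $w=t^\lambda\dot w$ acts on $S_Q$ through its linear part $\dot w\in W$, and the functions $\Phi,\Delta,c$ are equivariant. The {\bf degree} of $w$ is $\bar\lambda\in X_*(T_F)$. The elements of degree $0$ form the extended affine Weyl group $\What$ of $G$.

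Let $\cK=S^\circ\rtimes\What_Q$, graded by degree, and write its elements as $a=\sum a_ww$. If $s_{\alpha,n}$ is the reflection in $\alpha=n$, put
\[\partial_{\alpha,n}=\alpha^{-1}(1-s_{\alpha,n}),\qquad e=\frac1{|W|}\sum_{u\in W}u.\]
The {\bf affine nil-Hecke ring} $\cH\subset\cK$ is generated by $S_Q$, $\What_Q$ and the $\partial_{\alpha,n}$. We need two standard facts about it \cite{KK,Dem}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Give $\What_Q$ the Bruhat order defined by the alcove of a generic point $\eta$. Then $\cH$ has a left $S_Q$-basis of elements $\partial_w\in\pm\Delta(\eta,w\eta)^{-1}w+\sum_{u<w}S^\circ u$.
\item\label{H2} The subring generated by $S_Q$ and the $\partial_{\alpha,0}$ is the matrix algebra $\End_{S_Q^W}(S_Q)$. In particular, $1=\sum h_jeh_j'$ for some $h_j,h_j'$ in this subring.
\end{enumerate}

Let $Z^Q$ be the coordinate ring of the Coulomb branch of $(Q,V)$. Abelianization embeds $Z^Q$, as an $X_*(T_F)$-graded $S_Q^W$-algebra, in the central subring $S^\circ[L]^W$ of $\cK$. The image has the following properties.
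\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} If $z=\sum z_\lambda t^\lambda\in Z^Q$, then $z_\lambda\in\Phi_\lambda S^\circ$ for all $\lambda$.
\item\label{Z2} If $z\in Z^Q$, then $ze\in\cH$.
\item\label{Z3} For $\lambda\in L$ and $f\in S_Q^{W_\lambda}$, the ring $Z^Q$ contains a dressed monopole operator
\[\sum_{u\in W/W_\lambda}u(fc_\lambda)\,t^{u\lambda}+\sum_{\mu\in\operatorname{conv}(W\lambda)\setminus W\lambda}z_\mu t^\mu.\]
\end{enumerate}
Properties \ref{Z1} and \ref{Z3} are the localization formulas of \cite[(4.10), Rem.~5.23, \S 6]{BFN}; see also \cite[\S 3]{Kly}. Property \ref{Z2} holds because abelianization factors through the $T_Q$-equivariant homology of the affine Grassmannian of $Q$. Under $S^\circ[L]\cong\cK e$, the localized Schubert classes are the elements $\pm\partial_we$ \cite[Ch.~XI]{Kum}. These facts rest on the localization theorem and the stratification by orbits, and are valid with coefficients in our field $\K$.

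\subsection{The extended category}

\begin{definition}
For generic $\eta,\xi\in E$, let
\[B^Q(\eta,\xi)=\{a\in\cH\mid a_w\in\Phi(\eta,w\xi)S^\circ\text{ for all }w\in\What_Q\}.\]
\end{definition}

Since $\Phi(\eta,\zeta)$ divides $\Phi(\eta,\xi)\Phi(\xi,\zeta)$, we have $B^Q(\eta,\xi)B^Q(\xi,\zeta)\subset B^Q(\eta,\zeta)$. We thus obtain a graded category in which $B^Q(\eta,\xi)$ is the space of morphisms from $\xi$ to $\eta$. Each $w\in B^Q(w\xi,\xi)$ is an isomorphism. Also $\Phi(\eta,\xi)\in B^Q(\eta,\xi)$, and this is an isomorphism when $\eta$ and $\xi$ lie in the same matter chamber. We will not distinguish between objects in the same chamber.

For chambers $C,C'$ adjacent across a matter hyperplane, let $b_{CC'}=\Phi(C,C')$. If they are adjacent across $\alpha=n$, with $\alpha>n$ on $C$, let $b_{CC'}=\partial_{\alpha,n}$. In both cases $b_{CC'}\in B^Q(C,C')$; in the second, this is because $s_{\alpha,n}C'=C$ and, by \eqref{eq:coprime}, $\Phi(C,C')=1$. A {\bf path} $\pi=(C_0,\dots,C_k)$ is a sequence of successively adjacent chambers, and it is {\bf minimal} if it crosses no hyperplane twice. Put $b_\pi=b_{C_0C_1}\cdots b_{C_{k-1}C_k}$.

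Consider the $W$-invariant norm
\[\|v\|=\sum_i|\varphi_i(v)|+\sum_\alpha|\alpha(v)|\]
on $E$. Call $v$ and $v'$ {\bf aligned} if no root or weight is positive on one and negative on the other. This is equivalent to $\|v+v'\|=\|v\|+\|v'\|$. In an element of $B^Q(\eta,\xi)$, the {\bf length} of the term $a_ww$ is $\|w\xi-\eta\|$.

\begin{proposition}\label{prop:basis}
For each $w\in\What_Q$, choose any minimal path $\pi_w$ from $\eta$ to $w\xi$. The elements $b_w=b_{\pi_w}w$ form a left $S_Q$-basis of $B^Q(\eta,\xi)$, and
\begin{equation}\label{eq:lead}
b_w=c(\eta,w\xi)\,w+\text{terms of smaller length}.
\end{equation}
\end{proposition}

\begin{proof}
After multiplying on the right by an element of $\What$, we may assume that $\xi$ lies in the alcove of $\eta$. Length is then strictly increasing for the Bruhat order. Indeed, suppose that the hyperplane of $s=s_{\alpha,n}$ meets the segment from $\eta$ to $\zeta=w\xi$ at $y$. The root $\alpha$ has opposite signs on the two summands of $s\zeta-\eta=(y-\eta)+\dot s(\zeta-y)$, so $\|s\zeta-\eta\|<\|\zeta-\eta\|$.

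The root hyperplanes crossed by $\pi_w$ determine a reduced expression for $w$. Expand each factor $\alpha^{-1}(1-s_{\alpha,n})$ in $b_w$. Choosing $1$ every time gives $c(\eta,w\xi)w$, and any other choice gives a multiple of a proper subword of $w$. This proves \eqref{eq:lead}, and with it linear independence.

Now let $a_ww$ be a term of greatest length in $a\in B^Q(\eta,\xi)$. Then $w$ is Bruhat maximal in the support of $a$, so $a_w\in\Delta(\eta,w\xi)^{-1}S_Q$ by \ref{H1}. As also $a_w\in\Phi(\eta,w\xi)S^\circ$, it follows from \eqref{eq:coprime} that $a_w=f\,c(\eta,w\xi)$ with $f\in S_Q$. Subtract $fb_w$ and repeat. The process stops, since only finitely many $w$ have length below a given bound.
\end{proof}

\begin{remark}
Localization sends the generators $y_w$, $r(\eta,\xi)$ and $u_\alpha$ of the extended BFN category \cite[\S 3]{WebKD}, taken for the group $Q$ with $h=0$, to $w$, $\Phi(\eta,\xi)$ and $\pm\partial_{\alpha,n}$. It sends the path basis found there to ours, so the two categories agree. This identifies the algebra $A$ below with that of \cite{Web}, but plays no role in our proofs.
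\end{remark}

\subsection{The associated graded category}

Filter $B^Q(\eta,\xi)$ by the greatest length of a term. By the triangle inequality, this filtration is compatible with composition. Let $\cF$ be the commutative $\K$-algebra with basis $\{[v]\}_{v\in E}$ and product
\[[v][v']=\begin{cases}[v+v']&\text{if $v$ and $v'$ are aligned,}\\0&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:gr}
The maps $fb_w\mapsto f\,[w\xi-\eta]\,\dot w$ embed the spaces $\gr B^Q(\eta,\xi)$ in $(S_Q\otimes\cF)\rtimes W$, and take composition to multiplication.
\end{lemma}

\begin{proof}
Proposition \ref{prop:basis} shows that the maps are well defined and injective, and that $b_wf=\dot w(f)b_w$ modulo shorter terms. Let $b_w\in B^Q(\eta,\xi)$ and $b_{w'}\in B^Q(\xi,\zeta)$ have lengths $\ell$ and $\ell'$. Modulo terms of length less than $\ell+\ell'$, their product is $c(\eta,w\xi)\,c(w\xi,ww'\zeta)\,ww'$. If $w\xi-\eta$ and $\dot w(w'\zeta-\xi)$ are not aligned, this term also has length less than $\ell+\ell'$. If they are aligned, every root and weight is monotone along $\eta,w\xi,ww'\zeta$, and so the coefficient equals $c(\eta,ww'\zeta)$.
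\end{proof}

Let $\cF_L\subset\cF$ be the span of the $[\lambda]$ with $\lambda\in L$.

\begin{lemma}\label{lem:center}
For every generic $\eta$, we have $Z^Q\subset B^Q(\eta,\eta)$ and $\gr Z^Q=(S_Q\otimes\cF_L)^W$. If $o$ is a generic point whose matter chamber is $W$-stable, then $e$ generates the unit ideal of $B^Q(o,o)$, and $eB^Q(o,o)e=Z^Qe\cong Z^Q$.
\end{lemma}

\begin{proof}
Let $Z'\supset Z^Q$ consist of all $z\in S^\circ[L]^W$ which satisfy the conditions in \ref{Z1} and \ref{Z2}. By \ref{H2}, any such $z=\sum h_j(ze)h_j'$ lies in $\cH$, and hence in $B^Q(\eta,\eta)$. Its leading part is $\sum(z_\lambda/c_\lambda)[\lambda]$, summed over the $\lambda$ of greatest norm in its support. This is $W$-invariant and independent of $\eta$.

If $\mu\in\operatorname{conv}(W\lambda)\setminus W\lambda$, then $\|\mu\|<\|\lambda\|$: the sum over weights is convex and $W$-invariant, and the sum over roots is strictly increasing for the dominance order. So by \ref{Z3}, the leading parts of elements of $Z^Q$ already span $(S_Q\otimes\cF_L)^W$. Induction on length gives $Z'=Z^Q$.

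Finally, $\Phi(o,t^\lambda uo)=\Phi_\lambda$ for all $u\in W$. Hence $B^Q(o,o)$ contains the ring in \ref{H2}, and its intersection with $e\cK e=S^\circ[L]^We$ is $Z'e$.
\end{proof}

We now set the flavor parameters to zero:
\[B(\eta,\xi)=B^Q(\eta,\xi)\otimes_{\K[\ft_F]}\K,\qquad Z=Z^Q\otimes_{\K[\ft_F]}\K.\]
The associated graded spaces above are free over the central subring $\K[\ft_F]$, and taking $W$-invariants is exact. Thus the $b_w$ form an $S$-basis of $B(\eta,\xi)$, and Lemmas \ref{lem:gr} and \ref{lem:center} hold for $B$ and $Z$, with $S$ in place of $S_Q$.

\section{Relation to geometry}

\subsection{Homogeneous coordinate rings}

Fix $\chi\in X_*(T_F)$. The degree $0$ part of $Z$ is $\K[\fM]$, and the partial resolution attached to $\chi$ is by definition \cite[\S 1]{BFNline}
\[\tM=\Proj R,\qquad R=\bigoplus_{n\geq0}Z_{n\chi}.\]
We allow $\chi=0$, in which case $\tM=\fM$. For generic $\eta,\xi$, we have the graded $R$-module
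\[M(\eta,\xi)=\bigoplus_{n\geq0}B(\eta,\xi)_{n\chi}.\]
Replacing $\chi$ by a positive multiple changes neither $\tM$ nor the sheaves attached to these modules. We may therefore assume that $R$ is generated by $R_1$ over $R_0$.

For $\psi\in\ft_{F,\R}$, let $E_\psi=\{v\in E\mid\bar v=\psi\}$, and let $\Lambda(\psi)$ be the set of matter chambers which meet $E_\psi$. This set is a finite union of $\What$-orbits. Call $\psi$ {\bf generic} if $\Lambda$ is constant near $\psi$. This holds off a locally finite union of hyperplanes. It also holds whenever the number of orbits is maximal, which is the condition used in \cite{Web}, because meeting a given matter chamber is an open condition.

Fix a generic $\psi$. Moving it slightly does not change $\Lambda(\psi)$, so we may assume that $\psi$ is rational, that $E_\psi$ is transverse to every intersection of hyperplanes, and that $E_\psi$ meets a $W$-stable matter chamber. For the last condition, note that $E^W$ surjects onto $\ft_{F,\R}$ and, since it contains the scalar direction, lies in no matter hyperplane. Choose a set $I$ of rational generic points of $E_\psi$ representing the $\What$-orbits in $\Lambda(\psi)$, including a point $o$ in a $W$-stable matter chamber.

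\begin{definition}\label{def:A}
Let $\bA=\bigoplus_{\eta,\xi\in I}M(\eta,\xi)$, let $A=\bigoplus_{\eta,\xi\in I}B(\eta,\xi)_0$ be its degree $0$ part, and let $\cA$ be the sheaf of algebras on $\tM$ attached to $\bA$. For any generic $\eta\in E$, let $\cQ_\eta$ be the sheaf attached to $M(\eta,o)e$. Regarding $e\in B(o,o)$ as an idempotent of $A$, put
\[\cQ=\cA e=\bigoplus_{\eta\in I}\cQ_\eta.\]
\end{definition}

The algebra $A$ does not depend on $\chi$. Up to isomorphism, $\cQ_\eta$ depends only on the $\What$-orbit of the matter chamber of $\eta$. By Lemma \ref{lem:center}, we have $e\cA e=\cO_{\tM}$, so $\cO_{\tM}$ is a summand of $\cQ_o$.

Choose $m>0$ with $I\subset\frac1mL$. Consider the graded ring
\[P=\bigoplus_{n\geq0}\operatorname{span}\{[v]\mid v\in\tfrac1mL,\ \bar v=n\chi\},\]
with the multiplication of $\cF$. It is the direct sum of the subspaces $P^\gamma$ spanned by the $[v]$ with $v\in\gamma+L$. By Lemmas \ref{lem:gr} and \ref{lem:center},
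\begin{equation}\label{eq:grM}
\gr R=(S\otimes P^0)^W,\qquad \gr M(\eta,\xi)=\bigoplus_{u\in W}(S\otimes P^{u\xi-\eta})\,u\quad\text{for }\eta,\xi\in I.
\end{equation}

\subsection{Depth and cohomology}

Write $H^i_+$ for local cohomology with respect to the ideal of elements of positive degree.

The roots and weights cut the $(r+1)$-dimensional half-space
\[\Gamma=\{(v,n)\in E\times\R_{\geq0}\mid\bar v=n\chi\}\]
into a fan of pointed rational cones. The monomials of $P$ are the points of a lattice in $\Gamma$, and two of them are aligned exactly when they lie in a common cone. Thus $P$ is finitely generated, and for each cone $\sigma$, killing the monomials outside $\sigma$ gives a surjection from $P$ onto the normal semigroup ring $P_\sigma$ of $\sigma$.

\begin{lemma}\label{lem:fan}
The ring $P$ is Cohen--Macaulay of pure dimension $r+1$, and $H^i_+(P)_n=0$ for all $i$ and all $n\geq0$.
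\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the set of $k$-dimensional cones not contained in the boundary of $\Gamma$. Orient the cones. The signed restriction maps form a complex
\begin{equation}\label{eq:cell}
0\to P\to\bigoplus_{\sigma\in\Sigma_{r+1}}P_\sigma\to\bigoplus_{\sigma\in\Sigma_r}P_\sigma\to\cdots\to\bigoplus_{\sigma\in\Sigma_1}P_\sigma\to0.
\end{equation}
In the multidegree of a monomial $[v]$, the terms after $P$ form the cellular Borel--Moore complex of
\[\{(v',n')\in\Gamma\mid n'>0,\text{ and }\beta(v')\beta(v)>0\text{ for each root or weight $\beta$ with }\beta(v)\neq0\}.\]
This set is nonempty, open and convex, so its Borel--Moore homology is spanned by the fundamental class. Hence \eqref{eq:cell} is exact. By Hochster's theorem \cite{Hoc}, $P_\sigma$ is Cohen--Macaulay of dimension $\dim\sigma$. The depth lemma then shows that $P$ has depth $r+1=\dim P$ at the ideal spanned by its nonconstant monomials. As $P$ is positively graded by $\|v\|+n$, the first claim follows.

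By \eqref{eq:cell}, it is enough to prove the second claim for each $P_\sigma$ appearing there. This is a form of Demazure vanishing, and follows from the usual scaling argument (compare \cite{Fuj}). Compute $H^*_+(P_\sigma)$ by the \v Cech complex on monomial generators. Its part in a multidegree $y$ depends only on which of the facet inequalities of $\sigma$ hold at $y$. Let $y_0$ be a lattice point in the relative interior of $\sigma$; it has positive degree. For a small rational $\epsilon>0$ and any $k>0$, the same inequalities hold at $y$ and at $k(y+\epsilon y_0)$. If $y$ has degree $\geq0$, we can choose $k$ so that the latter is a lattice point of arbitrarily large degree. In large degree, $H^*_+(P_\sigma)$ vanishes by Serre's theorem.
\end{proof}

By \eqref{eq:grM} and Noether's theorem, $\gr R$ is finitely generated and $S\otimes P$ is finite over it. To pass from $\gr R$ back to $R$, we use a standard semicontinuity argument.

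\begin{lemma}\label{lem:rees}
Let $Y$ be a graded $R$-module with a compatible exhaustive filtration indexed by $\frac1m\Z_{\geq0}$, such that $\gr Y$ is finite over $\gr R$. Then $Y$ is finite over $R$ and $\dim Y\leq\dim\gr Y$. If $\gr Y$ is Cohen--Macaulay of pure dimension $k$, so is $Y$. If $H^*_+(\gr Y)_0=0$, then $H^*_+(Y)_0=0$.
\end{lemma}

\begin{proof}
Let $\mathbf R$ and $\mathbf Y$ be the Rees ring and Rees module, with parameter $q$. They are finitely generated and carry a second, nonnegative grading in which $q$ has positive degree. We have $\mathbf Y/q\mathbf Y=\gr Y$ and $\mathbf Y/(q-1)\mathbf Y=Y$.

Write $\mathbf R$ as a quotient of a nonnegatively graded polynomial ring $U$. If $\Ext_U^{j+1}(\gr Y,U)=0$, then $q$ acts surjectively on $\Ext^j_U(\mathbf Y,U)$, which therefore vanishes by the graded Nakayama lemma. Since $q-1$ acts injectively on any graded module, we get $\Ext_U^{j+1}(Y,U)=0$. The codimension of a finite $U$-module is the first index at which these groups are nonzero, and the module is Cohen--Macaulay of pure dimension exactly when there is only one such index. This proves the claims about dimension and the Cohen--Macaulay property.

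In the same way, if $H^*_+(\gr Y)_0=0$, then $q$ acts surjectively on each of the finite $\mathbf R_0$-modules $H^i_+(\mathbf Y)_0$. So these all vanish, and the long exact sequence for $q-1$ gives the last claim.
\end{proof}

\begin{corollary}\label{cor:CM}
The scheme $\tM$ has pure dimension $2r$, the sheaves $\cA$ and $\cQ$ are maximal Cohen--Macaulay, and $R\Gamma(\tM,\cA)=A$.
\end{corollary}

\begin{proof}
By \eqref{eq:grM}, the $\gr R$-module $\gr\bA$ is a finite direct sum of summands of $S\otimes P$. Lemmas \ref{lem:fan} and \ref{lem:rees} show that $\bA$ is Cohen--Macaulay of pure dimension $2r+1$, and that $H^*_+(\bA)_0=0$. The latter says that $R\Gamma(\tM,\cA)=\bA_0=A$. For $z\in R_1$, we have $\bA_z=(\bA_z)_0[z^{\pm1}]$, so $\cA$ is Cohen--Macaulay of pure dimension $2r$. The same then holds for its summands $\cQ$ and $\cO_{\tM}$.
\end{proof}

\subsection{The splitting}

\begin{lemma}\label{lem:codim}
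The sheaf $\cA/\cA e\cA$ is supported in codimension at least $2$.
\end{lemma}

\begin{proof}
Let $\bJ=\bA e\bA$. By Lemma \ref{lem:center}, this ideal contains every product $M(\eta,o)M(o,\xi)$. We will find two kinds of elements of $S\otimes P^0$ which kill the finite module $\gr(\bA/\bJ)=\gr\bA/\gr\bJ$.

First, $\bJ$ contains $\Phi(\eta,o)\Phi(o,\eta)\cdot1_\eta$ for each $\eta\in I$. The weights in this product are nonzero on $\eta-o\in\ft_\R$, so they are nonzero in $S$. Multiplying over $\eta$ gives a nonzero $\theta\in S$ which kills $\gr(\bA/\bJ)$.

Second, let $\sigma$ be a maximal cone. Choose $(\mu_\sigma,n)\in L\times\Z$ so deep in its interior that $(\mu_\sigma\pm(o-\eta),n)\in\sigma$ for all $\eta\in I$. Then
\[[2\mu_\sigma]\cdot1_\eta=[o+\mu_\sigma-\eta]\cdot[\eta+\mu_\sigma-o]\in\gr M(\eta,o)\cdot\gr M(o,\eta)\subset\gr\bJ,\]
so $[2\mu_\sigma]$ kills $\gr(\bA/\bJ)$ as well.

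The irreducible components of $\Spec(S\otimes P^0)$ are the products of $\ft$ with the toric varieties of the maximal cones $\sigma$. On such a component, $\theta$ is a nonzero function of the first factor and $[2\mu_\sigma]$ is a nonzero function of the second. By Lemma \ref{lem:rees}, we get $\dim\bA/\bJ\leq2r-1$. Since $R$ is generated in degree $1$, the sheaf attached to $\bA/\bJ$ is $\cA/\cA e\cA$, and its support has dimension at most $2r-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Consider the action map $\cA\to\sEnd_{e\cA e}(\cA e)=\sEnd(\cQ)$. By Morita theory, it is an isomorphism on the open set where $\cA e\cA=\cA$. The complement of this set has codimension at least $2$ by Lemma \ref{lem:codim}. Sections of the maximal Cohen--Macaulay sheaves $\cA$ and $\cQ$, and hence of $\sEnd(\cQ)$, extend uniquely across it. So $\cA\cong\sEnd(\cQ)$, and the theorem follows from Corollary \ref{cor:CM}.
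\end{proof}

\subsection{Generation}

Let $x\in E$ be any point, and let $\What_x\subset\What$ be its stabilizer in $\What_Q$. Call a generic point {\bf near} $x$ if the closure of its chamber contains $x$. For $\eta,\xi$ near $x$, let $B_x(\eta,\xi)\subset B(\eta,\xi)$ be the $S$-span of the $b_u$ with $u\in\What_x$. A minimal path from $\eta$ to $u\xi$ crosses only hyperplanes through $x$. So, by the proof of Proposition \ref{prop:basis}, these $b_u$ span the elements of $B^Q(\eta,\xi)$ supported on $\What_x$. It follows that the spaces $B_x(\eta,\xi)$ are closed under composition.

Let $g$ run over representatives of those cosets $\What_xg\subset\What_Q$ whose degree lies in $\Z_{\geq0}\chi$. For each $g$, put
\[\xi_g=x+\delta_g(go-x),\]
with $\delta_g>0$ so small that $\xi_g$ is generic and near $x$. Let $b_g\in B(\xi_g,o)$ be a basis element as in Proposition \ref{prop:basis}.

\begin{lemma}\label{lem:factor}
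Suppose $\chi\neq0$. For every $\eta$ near $x$, the map
\[\bigoplus_gB_x(\eta,\xi_g)\to M(\eta,o),\qquad(a_g)\mapsto\sum_ga_gb_g\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $u\in\What_x$. A minimal path from $\eta$ to $u\xi_g$ crosses only hyperplanes through $x$. A minimal path from $u\xi_g$ to $ugo$ crosses none of these, since its endpoints lie on a ray from $x$. The concatenation is therefore minimal, and $b_ub_g$ is an allowed choice for $b_{ug}$. By Proposition \ref{prop:basis}, our map takes a basis to a basis.
\end{proof}

\begin{proposition}\label{prop:gen}
If $\cG\in D(\QCoh\tM)$ satisfies $\RHom(\cQ,\cG)=0$, then $\cG=0$.
\end{proposition}

\begin{proof}
If $\chi=0$, this holds because $\tM$ is affine and $\cO$ is a summand of $\cQ$. So assume $\chi\neq0$. Call a sheaf {\bf good} if it is killed by $\RHom(-,\cG)$. Sums and summands of good sheaves are good. So is any sheaf with a left resolution by good sheaves, since the resolution is the homotopy colimit of its finite brutal truncations.

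On the affine space $E'=\{v\mid\bar v\in\psi+\R\chi\}$, define the {\bf height} by $\bar v=\psi+\hgt(v)\chi$. We claim that $\cQ_\eta$ is good for every generic $\eta\in E'$ of negative height. Since $\psi$ is generic, there is an $\epsilon>0$ such that $\cQ_\eta$ is good whenever $|\hgt\eta|<\epsilon$.

The chambers cut $E'$ into bounded polytopes. Call one of these {\bf bad} if it contains a counterexample to the claim. By convexity, a bad polytope lies in $\hgt\leq-\epsilon$. By periodicity, the heights of vertices take finitely many values modulo $\Z$. So if bad polytopes exist, we can choose a point $x$ of greatest height in the union of their closures. Let $\eta$ lie in a bad polytope whose closure contains $x$.

Each $go$ has height $\geq0$, so we may take $\hgt x<\hgt\xi_g<0$. By the choice of $x$, every $\cQ_{\xi_g}$ is good. Let $\Xi$ be the finite set of chambers containing some $\xi_g$, and put
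\[\Omega=\bigoplus_{\xi,\xi'\in\Xi}B_x(\xi,\xi'),\qquad N=\bigoplus_{\xi\in\Xi}B_x(\eta,\xi),\qquad M_\Xi=\bigoplus_{\xi\in\Xi}M(\xi,o).\]
Lemma \ref{lem:factor}, applied to the chambers in $\Xi$, shows that $M_\Xi\cong\bigoplus_g\Omega\cdot1_{\xi_g}$ is a projective left $\Omega$-module. Applied to $\eta$, it then shows that composition gives an isomorphism $N\otimes_\Omega M_\Xi\cong M(\eta,o)$.

Take any free resolution of the right $\Omega$-module $N$ and tensor it with $M_\Xi e$. The result is a resolution of the graded $R$-module $M(\eta,o)e$ by sums of copies of $M_\Xi e$. Thus $\cQ_\eta$ has a left resolution by sums of the good sheaves $\cQ_{\xi_g}$, and is itself good. This contradiction proves the claim.

Now let $n\geq0$, and choose $\lambda\in L$ with $\bar\lambda=n\chi$. Left multiplication by $t^\lambda$ identifies $\cQ_{o-\lambda}$ with $\cQ_o(n)$, which has $\cO(n)$ as a summand. Since $o-\lambda$ has height $-n$, the sheaf $\cO(n)$ is good. The Koszul complex on generators of $R_1$ is exact on $\tM$, so by descending induction $\cO(n)$ is good for all $n\in\Z$. The powers of an ample line bundle generate $D(\QCoh\tM)$, and so $\cG=0$.
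\end{proof}

\begin{example}
Let $G=\C^*$ act on $\C^2$ by scalars, so that $\tM=T^*\mathbb P^1$. The chambers are the unit squares in $E=\R^2$, and $E_\psi$ is a line of slope $1$ which misses the lattice. For $x$ the highest corner of the square containing $\eta$, the set $\Xi$ consists of the other three squares at $x$. The minimal projective resolution of $N$ gives the Euler sequence $0\to\cO(n-2)\to\cO(n-1)^{\oplus2}\to\cO(n)\to0$.
\end{example}

\subsection{Noncommutative crepant resolutions}

A {\bf noncommutative crepant resolution} of a normal Gorenstein affine variety is the endomorphism algebra of a nonzero reflexive module, required to be maximal Cohen--Macaulay and of finite global dimension. Its global dimension then equals the dimension of the variety \cite[Def.~4.1, Lem.~4.2]{VdB}.

We use the basic theorem of tilting theory \cite[Th.~7.6]{HVdB}. Let $\mathcal T$ be a tilting generator on a smooth variety $X$ which is projective over an affine variety. Then $\End(\mathcal T)$ has finite global dimension, and $\RHom(\mathcal T,-)$ is an equivalence from $D^b(\Coh X)$ to the bounded derived category of finitely generated right $\End(\mathcal T)$-modules.

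\begin{proof}[Proof of Theorem \ref{th:A}]
Suppose that $\tM$ is smooth. By Theorem \ref{th:B} and the Auslander--Buchsbaum formula, $\cQ$ is a vector bundle, and $\RHom(\cQ,\cQ)=A$. By Proposition \ref{prop:gen}, it is a tilting generator. Hence $A$ has finite global dimension, and $\RHom(\cQ,-)$ is a derived equivalence with right $A$-modules. The dual bundle $\cQ^\vee$ is then also a tilting generator, and gives the equivalence $R\Gamma(\cQ\otimes-)$ with left $A$-modules.

Next apply Theorem \ref{th:B} with $\chi=0$. It says that $A=\End_{\K[\fM]}(Ae)$, and that $A$, $Ae$ and the summand $eAe=\K[\fM]$ are maximal Cohen--Macaulay. In characteristic $0$, the variety $\fM$ is normal and its smooth locus is symplectic \cite[Props.~6.12, 6.15]{BFN}. Its canonical module is thus trivial, and $\fM$ is Gorenstein. By spreading out, $\fM$ is also normal and Gorenstein in all sufficiently large characteristics. Finally, a maximal Cohen--Macaulay module on a normal variety is reflexive. So $A$ is a noncommutative crepant resolution.
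\end{proof}

\subsection{Presentations}

It remains to give the promised generators and relations. They are a form of those in \cite{WebKD}, and follow quickly from the basis. The algebra $A$ is the sum of the morphism spaces between the objects $I$ of the following category.

\begin{proposition}\label{prop:pres}
The category whose objects are the chambers meeting $E_\psi$, with morphism spaces $B(C,C')_0$, is generated by the polynomials $f\in S$, the elements $w\in\What$, and the $b_{CC'}$ for chambers adjacent in $E_\psi$. The following is a complete set of relations.
\begin{enumerate}
\item The relations of $S\rtimes\What$ hold, and $w\,b_{CC'}=b_{wC,wC'}\,w$.
\item Across a matter hyperplane,
\[b_{CC'}f=fb_{CC'},\qquad b_{CC'}b_{C'C}=\Phi(C,C')\Phi(C',C).\]
\item Across a root hyperplane, with $\alpha>n$ on $C$ and $s=s_{\alpha,n}$,
\[b_{CC'}f=fb_{CC'}+\frac{f-s(f)}{\alpha}\,s,\qquad b_{CC'}b_{C'C}=0.\]
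\item Let $\pi,\pi'$ be the two minimal paths from $C$ to the opposite chamber $C'$ around a face of codimension $2$ in $E_\psi$. Then $b_\pi=b_{\pi'}$, unless the face lies on exactly one root hyperplane. In that case, take $\alpha$ and $s$ as in \textup{(3)}, and let $f_1,f_2\in S_Q$ be the products of the matter factors of $b_\pi$ before and after the root crossing. Then
\[b_\pi-b_{\pi'}=\frac{f_2\,s(f_1)-f_1\,s(f_2)}{\alpha\,\Phi(C,sC')}\;b_{\pi''}\,s,\]
where $\pi''$ is the minimal path from $C$ to $sC'$. The fraction lies in $S_Q$, and we take its image in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Relations (1)--(3) are immediate in $\cK$. Relation (4) is clear when the face lies on no root hyperplane. If it lies on two, then by transversality all hyperplanes through it contain the scalar direction. None of them is then a matter hyperplane, and (4) is the braid relation of $\cH$. If it lies on exactly one, then $b_\pi=f_1\partial_{\alpha,n}f_2$ and $b_{\pi'}=f_2\partial_{\alpha,n}f_1$. Subtracting gives the formula, and the fraction is a polynomial by Proposition \ref{prop:basis}.

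Conversely, (1)--(3) rewrite any word in the generators as a sum of words $fb_\pi w$. Any two minimal paths with the same endpoints are joined by moves around faces of codimension $2$ \cite{Sal}. By (4), they therefore agree modulo words with fewer crossings. If a path is not minimal, consider the first step $C\to C'$ at which it recrosses a hyperplane. The part before this step is minimal, and can be replaced by a minimal path ending with $C'\to C$. Relation (2) or (3) then reduces the number of crossings. By induction, the elements $b_w$ span the category defined by these relations. They are linearly independent in $B$, so no further relations are needed.
\end{proof}

\begin{thebibliography}{HVdB07}

\bibitem[BK08]{BK} R.~Bezrukavnikov and D.~Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[BAL24]{BAL} P.~Boixeda Alvarez and I.~Losev, \emph{Affine Springer fibers, Procesi bundles, and representations}, Duke Math. J. \textbf{173} (2024).

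\bibitem[BFN18a]{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN18b]{BFNline} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Line bundles on Coulomb branches}, arXiv:1805.11826.

\bibitem[Dem73]{Dem} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973).

\bibitem[Fuj07]{Fuj} O.~Fujino, \emph{Multiplication maps and vanishing theorems for toric varieties}, Math. Z. \textbf{257} (2007).

\bibitem[GKV97]{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. \textbf{128} (1997).

\bibitem[HLS20]{HLS} D.~Halpern-Leistner and S.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020).

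\bibitem[HS17]{HS} A.~Hanany and M.~Sperling, \emph{Algebraic properties of the monopole formula}, J. High Energy Phys. (2017).

\bibitem[HVdB07]{HVdB} L.~Hille and M.~Van den Bergh, \emph{Fourier--Mukai transforms}, in Handbook of tilting theory, London Math. Soc. Lecture Note Ser. \textbf{332}, 2007.

\bibitem[Hoc72]{Hoc} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972).

\bibitem[Kal08]{Kal} D.~Kaledin, \emph{Derived equivalences by quantization}, Geom. Funct. Anal. \textbf{17} (2008).

\bibitem[Kly26]{Kly} D.~Klyuev, \emph{Residue construction of quantized Coulomb branches}, arXiv:2608.01379.

\bibitem[KK86]{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986).

\bibitem[Kum02]{Kum} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. \textbf{204}, Birkh\"auser, 2002.

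\bibitem[Lon21]{Lon} G.~Lonergan, \emph{Steenrod operators, the Coulomb branch and the Frobenius twist}, Compos. Math. \textbf{157} (2021).

\bibitem[MW24]{MW} M.~McBreen and B.~Webster, \emph{Homological mirror symmetry for hypertoric varieties, I}, Geom. Topol. \textbf{28} (2024).

\bibitem[Sal87]{Sal} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$}, Invent. Math. \textbf{88} (1987).

\bibitem[SVdB17]{SVdB} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).

\bibitem[SVdB21]{SVdBhyp} \v S.~\v Spenko and M.~Van den Bergh, \emph{Tilting bundles on hypertoric varieties}, Int. Math. Res. Not. (2021).

\bibitem[Sta87]{Sta} R.~Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, in Commutative algebra and combinatorics, Adv. Stud. Pure Math. \textbf{11}, 1987.

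\bibitem[Tel21]{Tel} C.~Teleman, \emph{The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[VdB04]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[Web16]{WebKD} B.~Webster, \emph{Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.

\bibitem[Web19]{Web} B.~Webster, \emph{Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems}, arXiv:1905.04623.

\end{thebibliography}

\end{document}
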